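\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Stationary Maxwell-Dirac Systems of Finite Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions $\psi=e^{-iEt}\phi(x)$ of the Maxwell-Dirac equations
outside a ball, assuming only that $\phi$ is square integrable and that the
potentials vanish at infinity. With $q$ the total charge, we prove that
\begin{itemize}
\item a pair $(E,q)$ occurs if and only if $|E|<m$, or $|E|=m$ and $Eq\geq0$;
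\item unless $|E|=m$ and $q=0$, the Dirac field is asymptotic to an explicit
exponential or stretched exponential profile times a non-zero function of
direction, while in the remaining case rapid decay is impossible;
\item the frequencies of solutions on all of $\R^3$ are exactly $-m<E\leq m$.
In particular, there is a solitary wave at the threshold $E=m$.
\end{itemize}
\end{abstract}

\section{Introduction}

A Dirac field of mass $m>0$ interacting with its own electromagnetic field obeys
\begin{equation}
\gamma^\alpha(\partial_\alpha-ieA_\alpha)\psi+im\psi=0,\qquad
\partial^\alpha F_{\alpha\beta}=-4\pi e\bar\psi\gamma_\beta\psi .\label{MD}
\end{equation}
A solution is stationary if $\psi=e^{-iEt}\phi$, where $\phi$ and $A_\alpha$
depend only on $x$. We write $r=|x|$.

Radford \cite{R} studied stationary solutions outside a ball, with arbitrary
sources inside. For his \emph{isolated} systems he proved that $|E|\leq m$, and
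that $\phi$ decays exponentially if $|E|<m$. The definition of an isolated
system prescribes decay rates for $\phi$ and $A_\alpha$. It also requires the
current to be non-null and the associated spinor dyad to vary slowly, which
rules out oscillating tails from the start. For $|E|=m$ he showed that the
velocity of the current is $O(r^{-1/2+\epsilon})$. Assuming further that this
velocity decays faster than $r^{-1}$ and that the total charge is non-zero, he
found the sign of the charge and two-sided stretched exponential bounds
\cite[Theorem 5]{R}.

Solutions on all of $\R^3$, or solitary waves, were constructed by Esteban,
Georgiev and S\'er\'e \cite{EGS} for $-m<E<0$, and by Abenda \cite{Ab} for
$-m<E<m$. Later Comech and Stuart \cite{CS} obtained exponentially decaying waves
near $E=-m$ from the non-relativistic limit, and Nolasco \cite{No} found a
normalised wave. None of these constructions reaches $E=m$.

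For Dirac operators with a given potential there is a substantial theory of decay
and of the absence of embedded eigenvalues; see Berthier and Georgescu \cite{BG},
Boussa\"{\i}d and Comech \cite{BC} and Cassano \cite{Ca}. For $|E|\geq m$ such
results need a rate of decay for the potential. Finite charge does not supply
one directly, because the Newtonian potential of a bounded integrable density can
tend to zero arbitrarily slowly.

Our purpose is to remove all assumptions on rates and on the form of the spinor,
and to find exactly which cases occur. We ask only that $\phi\in L^2$ near
infinity and that the potentials vanish there (definition \ref{def}). The total
charge $q$ includes any sources inside the ball. It is normalised so that the
Coulomb part of the potential energy is $q/r$; the Dirac field contributes
positively to it.

\medskip

\noindent{\bf Main Theorem} {\em Consider a stationary Maxwell-Dirac system of
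finite charge.

\smallskip\noindent
(i) Either $|E|<m$, or $|E|=m$ and $Eq\geq0$. Every such pair $(E,q)$ occurs.

\smallskip\noindent
(ii) Unless $|E|=m$ and $q=0$, there is a smooth $f:S^2\to\mathbb C^4$,
$f\not\equiv0$, with
\begin{equation}
\phi(x)=\Phi(r)\left(f(x/r)+O(r^{-\delta})\right),\label{asy}
\end{equation}
where, writing $\kappa=\sqrt{m^2-E^2}$,
\begin{equation}
\begin{array}{lll}
\Phi=r^{-1-Eq/\kappa}e^{-\kappa r},&\delta=1,&\mbox{if }|E|<m,\\[2pt]
\Phi=r^{-3/4}e^{-\sqrt{8Eqr}},&\delta=\frac12,&\mbox{if }|E|=m.
\end{array}\label{Phi}
\end{equation}
(iii) If $|E|=m$ and $q=0$, then $\phi$ cannot decay faster than every power of
$r$. Each of the rates $r^{-3},r^{-4},\dots$ occurs.

\smallskip\noindent
(iv) A solitary wave of frequency $E$ exists if and only if $-m<E\leq m$.}

\medskip

This is the combined content of theorems 2 to 5. The existence statement in (iv)
is new only for $E=m$. The main difficulty is theorem 1, which derives rapid
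decay from finite charge. Its proof uses the Maxwell equations throughout,
together with Serre's inequality for positive tensors \cite{Se}.

We fix notation in \S2 and state the hypotheses and two integral identities in
\S3. Rapid decay is proved in \S4. The restrictions on $(E,q)$ follow in \S5, and
the asymptotics in \S6. Exterior solutions are constructed in \S7 and the
threshold wave in \S8. In \S9 we say what remains open. Two calculations are
deferred to the appendices.

\section{The Stationary Equations}

Put $V=-eA^0$ and $A=-e(A^1,A^2,A^3)$, and absorb a factor $|e|$ into $\phi$. We
use the standard representation
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\Sigma_j=\begin{pmatrix}\sigma_j&0\\0&\sigma_j\end{pmatrix},\quad
\phi=\begin{pmatrix}u\\v\end{pmatrix},
\]
and set $p=-i\nabla$, $\rho=|\phi|^2$, $J=\phi^*\alpha\phi$ and
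$\mathcal D_\pm=\alpha\cdot(p-A)+m\beta\pm(E-V)$. As in \cite{R} we work in the
Lorenz gauge. Then (\ref{MD}) is the case $\varepsilon=1$ of
\begin{equation}
\mathcal D_-\phi=0,\qquad-\Delta V=4\pi\varepsilon\rho,\qquad
-\Delta A=4\pi\varepsilon J,\qquad\dv A=0.\label{sys}
\end{equation}
Charge conjugation, $\phi\mapsto i\beta\alpha_2\overline\phi$, preserves $\rho$
and $J$ and reverses the signs of $E,V,A$ and $\varepsilon$. (From now on a bar
denotes complex conjugation.) \emph{In \S\S3--7 we therefore take $E\geq0$ and
allow $\varepsilon=\pm1$.}

In components the Dirac equation is
\begin{equation}
\sigma\cdot(p-A)v=(E-m-V)u,\qquad\sigma\cdot(p-A)u=(E+m-V)v.\label{uv}
\end{equation}
Its second order form comes from
\begin{equation}
\mathcal D_\pm\mathcal D_\mp=(p-A)^2+m^2-(E-V)^2
-\Sigma\cdot\operatorname{curl}A\mp i\alpha\cdot\nabla V.\label{KG}
\end{equation}
We shall also need
\[
\K(x,y)=\rho(x)\rho(y)-J(x)\cdot J(y),\qquad n=\sqrt{\rho^2-|J|^2}.
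\]
Since $|J|\leq2|u||v|\leq\rho$, we have
\begin{equation}
n(x)n(y)\leq\K(x,y)\leq2\rho(x)\rho(y),\qquad0\leq\rho-n\leq2|v|^2.\label{K}
\end{equation}
Repeated indices are summed, and $z=x-y$ in double integrals.

\section{Systems of Finite Charge}

Let $\Omega_R=\{r>R\}$, and let $B_s(x)$ be the ball of radius $s$ about $x$.

\begin{definition}\label{def}
A stationary system of finite charge is a distributional solution of (\ref{sys})
on some $\Omega_{R_0}$, with $0\neq\phi\in L^2(\Omega_{R_0})$ and real
$V,A\in L^4_{\rm loc}$, such that $\int_{B_1(x)}(|V|^4+|A|^4)\to0$ as
$|x|\to\infty$. It is a solitary wave if $\Omega_{R_0}$ can be replaced by $\R^3$.
\end{definition}
{\em Remarks}
\begin{itemize}
\item The condition on the potentials holds if they tend to zero pointwise, or
if they lie in $L^6$. Some such normalisation is needed to give $E$ a meaning.
\item Every isolated system of \cite{R}, put in the Lorenz gauge, has finite
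charge.
\end{itemize}

\begin{lemma}\label{reg}
A solution of (\ref{sys}) on a unit ball with
$|E|+\|\phi\|_2+\|V\|_4+\|A\|_4\leq\Lambda$ is smooth. On the concentric ball of
radius $\frac12$ we have $\|\phi\|_{C^k}\leq C\|\phi\|_{L^2(B_1)}$ and
$\|(V,A)\|_{C^k}\leq C$, where $C$ depends only on $k$, $m$ and $\Lambda$.
\end{lemma}
{\em Proof}. If $\phi\in L^s_{\rm loc}$, $s\geq2$, then
$\alpha\cdot\nabla\phi\in L^t_{\rm loc}$ with $1/t=1/s+1/4$. Elliptic regularity
and the Sobolev inequality lower $1/s$ by $1/12$, so after finitely many steps
$\phi$ is locally bounded. Now apply elliptic estimates to the Maxwell and Dirac
equations in turn. Each estimate for $\phi$ is linear in $\phi$.\hfill$\Box$

\medskip

By (\ref{KG}), locally $|\Delta\phi|\leq C(|\phi|+|\nabla\phi|)$. A solution of
such an inequality on a connected open set vanishes identically if it vanishes on
a ball \cite{Ar}. Thus $\phi$ is non-zero on every $\Omega_R$. Increasing $R_0$,
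we may assume that the fields are smooth up to $r=R_0$, that
$\phi\in H^1(\Omega_{R_0})$, and that $\phi\to0$.

Let $U(x)=\int_{\Omega_{R_0}}\rho(y)|x-y|^{-1}dy$. Then $U\to0$ and $U\geq c/r$.
The function $V-\varepsilon U$ is harmonic and tends to zero, so it equals
$q'/r+O(r^{-2})$. The \emph{total charge} is
\[
q=q'+\varepsilon\int_{\Omega_{R_0}}\rho
=-\frac1{4\pi}\lim_{R\to\infty}\int_{r=R}\partial_rV .
\]
The product $Eq$ is unchanged by charge conjugation. Decomposing $A$ in the same
way, we find $|V|+|A|+1/r\leq CU$.

We measure the size of the solution by
\[
\en=|\nabla u|^2+(U+|E-m|)\rho,\qquad\En(R)=\int_{\Omega_R}\en<\infty .
\]
Put $a=1/(E+m)$. By (\ref{uv}), $v=a\,\sigma\cdot pu+\zeta$ with
$|\zeta|\leq CU|\phi|$. Hence
\begin{equation}
|v|^2\leq C\en,\qquad\rho\leq Cr\en,\qquad U|J|\leq CU^{1/2}\en.\label{basic}
\end{equation}
For an open set $N\subset\Omega_{R_0}$, the potentials due to sources outside $N$
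are
\[
V_N=V-\varepsilon\int_N\frac{\rho(y)}{|x-y|}dy,\qquad
A_N=A-\varepsilon\int_N\frac{J(y)}{|x-y|}dy .
\]
The following energy and virial identities are proved in Appendix A.

\begin{lemma}\label{ident}
Let $G_{jk}=\re(\partial_ju^*\partial_ku)$. For $0\leq g\in
C_c^\infty(\Omega_{R_0})$,
\begin{equation}
\int g\left(a|\nabla u|^2+V\rho\right)=(E-m)\int g|u|^2
+O\Big(\int\en\,(gU^{1/2}+r^{1/2}|\nabla g|)\Big).\label{energy}
\end{equation}
For a vector field $X\in C_c^\infty(N)$,
\begin{multline}
a\int\Big(2G_{jk}\partial_jX_k-\frac12|u|^2\Delta\dv X\Big)
+\frac\varepsilon2\iint_{N\times N}\K\,\frac{(X(x)-X(y))\cdot z}{|z|^3}\\
=\int X_k(\rho\,\partial_kV_N-J\cdot\partial_kA_N)
+O\Big(\int\en\,(U^{1/2}|\nabla X|+|\nabla^2X|)\Big).\label{virial}
\end{multline}
\end{lemma}

We may also take $g=1$ near infinity and, when $N=\Omega_R$, $X=x$ near infinity.
To see this, cut off at a large radius. The truncated fields are uniformly
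Lipschitz, and $\en$ and $\rho(x)\rho(y)/|z|$ are integrable, so dominated
convergence applies.

\section{Rapid Decay}

We say that $\phi$ \emph{decays rapidly} if $\phi=O(r^{-j})$ for every $j$. By
lemma \ref{reg} its derivatives then do the same.

\begin{theorem}\label{rapid}
The Dirac field of a system of finite charge decays rapidly, unless $|E|=m$ and
$q=0$.
\end{theorem}

In this section constants may depend on the solution but not on $R$, and
$o(\cdot)$ refers to $R\to\infty$. For a density or measure $\mu$, write
$D(\mu)=\iint|z|^{-1}d\mu\,d\mu$.

At the threshold a small charge could still have a significant self-energy, for
instance if it formed a very thin ring. We first exclude this when the self-force
is repulsive. We need the following case of \cite[Theorem 2.3]{Se}.

\medskip

\noindent{\bf Serre's Inequality} {\em If $H$ is a smooth, compactly supported
field of positive semi-definite symmetric $3\times3$ matrices on $\R^3$, then
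$\int\sqrt{\det H}\leq C\|\dv H\|_{L^1}^{3/2}$.}

\begin{lemma}\label{self}
If $E=m$ and $\varepsilon=1$, then $D(\rho1_{\Omega_R})=o(\En(R/4))$.
\end{lemma}
{\em Proof}. We begin with a crude bound on $U$. Use $V\geq U-C/r$ in
(\ref{energy}), with $g$ rising from $0$ to $1$ across $R/2<r<R$. This gives
$\En(R)\leq CR^{-1/2}$. Since $(\int_{B_1(x)}\rho)^2\leq2\int_{B_1(x)}U\rho$,
lemma \ref{reg} gives $\rho\leq Cr^{-1/4}$. Splitting the integral for $U$ at
distance $r^{1/12}$, we obtain
\[
U^{1/2}\leq Cr^{-\gamma},\qquad\gamma=1/24 .
\]

Now put
\[
S=\{R<r<4R\},\quad N=\{R/4<r<16R\},\quad
\En_*=\int_N\en,\quad M=\int_N\rho .
\]
Then $M\to0$ and $M\leq CR\En_*$. Let $\mu=n1_S\,dx$. It suffices to prove
\begin{equation}
D(\mu)=o(\En_*).\label{goal}
\end{equation}
Indeed, $D(\rho1_S)-D(\mu)\leq4\int_SU|v|^2=o(\En_*)$ by (\ref{K}), and we can
sum over the shells with radii $2^jR$, $j\geq0$. Pairs not covered by one shell
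have radii differing by a factor of at least two. They contribute at most
$C\int_{\Omega_R}\rho\cdot\int_{\Omega_R}\rho/r=o(\En(R))$.

For $s$ a power of two, let $D_s=s^{-1}\sum\mu(\mathcal C)^2$, the sum being over
the dyadic cubes $\mathcal C$ of side $s$. Then $D_s\leq CD(\mu)\leq C\En_*$, and
the pairs with $s\leq|z|<2s$ contribute at most $CD_s$ to $D(\mu)$.

\smallskip
\emph{Step 1: a positive stress.} Following Irving and Kirkwood \cite{IK} and
Serre \cite{Se2}, we spread each pair force along the segment joining the pair.
That is, we define a matrix-valued measure $\Theta$ by
\[
\int F_{jk}\,d\Theta_{jk}=\frac12\iint_{N\times N}\K\,\frac{z_jz_k}{|z|^3}
\int_0^1F_{jk}(y+tz)\,dt .
\]
Both $\Theta$ and $\Pi=2aG1_N\,dx+\Theta$ are positive semi-definite. The measure
$\nu=\tr\Pi+\en1_N\,dx$ has mass at most $C\En_*$, and $|u|^2dx\leq CR\,d\nu$ on
$N$. On $N'=\{R/2<r<8R\}$ we have $|\nabla V_N|+|\nabla A_N|\leq CR^{-2}$. For $X$
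supported in $N'$, (\ref{virial}) therefore gives
\begin{equation}
\Big|\int\partial_jX_k\,d\Pi_{jk}-\frac a2\int|u|^2\Delta\dv X\Big|
\leq C\int\Big(\frac{|X|}R+\frac{|\nabla X|}{R^\gamma}+|\nabla^2X|\Big)d\nu .
\label{stress}
\end{equation}
Fix a power of two $s_1\in[R^{1-\gamma},2R^{1-\gamma})$. Fix also a cutoff
$\chi\geq0$, varying on the scale $R$, supported in $N'$ and equal to $1$ on
$\{3R/4<r<5R\}$.

\smallskip
\emph{Step 2: the scales $s\geq s_1$.} Let $s_1\leq s\leq R/10$. Take an even,
non-negative, compactly supported mollifier $\omega_s=s^{-3}\omega(\cdot/s)$ with
$\omega_s\geq cs^{-3}$ on $B_{2s}(0)$, and put $\Pi_s=\omega_s*(\chi\Pi)$. Apply
(\ref{stress}) to $X=\chi\,(\omega_s*Y)$, where $|Y|\leq1$. Each of
$R^{-\gamma}s^{-1}$, $s^{-2}$ and $Rs^{-3}$ is at most $1/R$, so
\[
\|\dv\Pi_s\|_{L^1}\leq CF,\qquad F=\En_*/R .
\]
On a cube $\mathcal C$ of side $s$ that meets $S$, convexity and (\ref{K}) give
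\[
\Pi_s\geq cs^{-3}H_{\mathcal C},\qquad
H_{\mathcal C}=\iint_{\mathcal C\times\mathcal C}\frac{z\otimes z}{|z|^3}\,
d\mu\,d\mu .
\]
For a unit vector $b$, the kernel $(|z|^2-(b\cdot z)^2)/|z|^3=(b\cdot\nabla)^2|z|$
has Fourier transform $8\pi(b\cdot\xi)^2/|\xi|^4\geq0$. The transform of
$\mu|_{\mathcal C}$ has modulus at least $\mu(\mathcal C)/2$ for
$|\xi|\leq1/(2s)$. Thus
\[
\tr H_{\mathcal C}-b\cdot H_{\mathcal C}b\geq c\,\mu(\mathcal C)^2/s .
\]
Taking for $b$ a top eigenvector, we see that \emph{two} eigenvalues of
$H_{\mathcal C}$ are at least $c\mu(\mathcal C)^2/s$.

To supply a third, add to $\Pi_s$ the identity matrix times
$h=(Fs/M)\,\omega_s*\mu$. We have $\|\nabla h\|_{L^1}\leq CF$, and on $\mathcal C$
\[
\det(\Pi_s+h)\geq c\Big(\frac{\mu(\mathcal C)^2}{s^4}\Big)^2
\frac{F\mu(\mathcal C)}{Ms^2}.
\]
Serre's inequality gives $\sum\mu(\mathcal C)^{5/2}\leq Cs^2FM^{1/2}$. By
H\"older's inequality and $M\leq CR\En_*$,
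\[
D_s\leq s^{-1}M^{1/3}\Big(\sum\mu(\mathcal C)^{5/2}\Big)^{2/3}
\leq Cs^{1/3}(FM)^{2/3}\leq C(sM/R)^{1/3}\En_* .
\]
For $s>R/10$ we simply use $D_s\leq M^2/s\leq C(R/s)M\En_*$. Hence
\begin{equation}
\sum_{s\geq s_1}D_s=o(\En_*),\qquad D_{s_1}\leq CR^{-\gamma/3}\En_*.\label{large}
\end{equation}

\smallskip
\emph{Step 3: the scales $1\leq s<s_1$.} Fix $y\in S$. We use the Morawetz
multiplier $X_0=(x-y)(s^2+|x-y|^2)^{-1/2}$, cf.\ \cite{LS}. Its derivative is
positive definite, and is at least $c/s$ on $B_{2s}(y)$. Also
$\Delta\dv X_0=-15s^4(s^2+|x-y|^2)^{-7/2}<0$.

Let $X$ be $X_0$ times a non-negative cutoff on the scale $s_1$, equal to $1$ on
$B_{2s_1}(y)$ and supported in $B_{3s_1}(y)$. Then
$|\nabla^jX|\leq C(s+|x-y|)^{-j}$. The terms on the left of (\ref{stress}) in
which the cutoff is differentiated are at most
$C(s_1^{-1}+Rs_1^{-3})\nu(B_{3s_1}(y))$. Since
$\tr\Theta(B_{2s}(y))\geq\mu(B_{2s}(y))^2/(8s)$, we get
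\[
\frac{\mu(B_{2s}(y))^2}{s^2}\leq C\frac{\nu(B_{3s_1}(y))}{s_1}
+C\sum_{s\leq t\leq s_1}\Big(R^{-\gamma}+\frac1t\Big)\frac{\nu(B_{3t}(y))}t,
\]
where $t$ runs over powers of two. Take square roots and integrate against
$d\mu(y)$. The left side becomes at least $D_s$. On the right, the Cauchy-Schwarz
inequality over cubes of side $t$ gives
\[
\int\Big(\frac{\nu(B_{3t}(y))}t\Big)^{1/2}d\mu(y)
\leq\sum_{\mathcal C}\mu(\mathcal C)\Big(\frac{\nu(7\mathcal C)}t\Big)^{1/2}
\leq C(D_t\En_*)^{1/2}.
\]
With (\ref{large}) and $D_t\leq C\En_*$ this yields
\[
D_s\leq C\left(R^{-\gamma/6}+R^{-\gamma/2}\log R+s^{-1/2}\right)\En_* .
\]
For a fixed power of two $s_0\geq1$, the sum of $D_s$ over $s_0\leq s<s_1$ is
therefore at most $(o(1)+Cs_0^{-1/2})\En_*$.

\smallskip
\emph{Step 4: short distances.} By Hardy's inequality, the pairs with $|z|<s_0$
contribute at most
\[
s_0\int_S\rho(y)\int\frac{|\chi u|^2(x)}{|x-y|^2}\,dx\,dy+\int_SU|v|^2
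\leq Cs_0M\En_*+o(\En_*)=o(\En_*).
\]
Thus $\limsup D(\mu)/\En_*\leq Cs_0^{-1/2}$. Letting $s_0\to\infty$ proves
(\ref{goal}).\hfill$\Box$

\medskip

\noindent{\em Proof of Theorem \ref{rapid}}. Now put
\[
\En_*=\En(R/8),\quad M=\int_{R/2<r<4R}\rho,\quad
\ell=R^{1/2}\log R,\quad N=\Omega_{R/2}.
\]
Again $M\leq CR\En_*$. We shall show that
\begin{equation}
\En(2R)\leq\left(CM\log R+o(1)\right)\En(R/8).\label{iterate}
\end{equation}

By the weak type maximal inequality in the variable $r$, there is a
$t\in[5R/4,7R/4]$ such that
\begin{equation}
\int_{|r-t|<s}\rho\leq C\frac sRM,\qquad
\int_{|r-t|<s}\en\leq C\frac sR\En_*\qquad(0<s\leq R/2).\label{good}
\end{equation}
Let $g(r)$ increase from $0$ to $1$ on $[t,t+\ell]$, with
$|g^{(j)}|\leq C\ell^{-j}$, and take $X=gx$. Define
\[
K=a\int g|\nabla u|^2,\qquad P=\int\frac{g\rho}r,\qquad Z=(E-m)\int g|u|^2,
\]
\[
W=\iint_{N\times N}\frac{g(x)\rho(x)\rho(y)}{|z|},\qquad
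\mathcal B=\frac14\iint_{N\times N}\K\,\frac{(g(x)-g(y))(|x|^2-|y|^2)}{|z|^3}.
\]
Note that $\mathcal B\geq0$, and that
\begin{equation}
\En(2R)\leq\int g\en\leq C(K+P+|Z|+W)+o(\En_*).\label{control}
\end{equation}

In the layer $t<r<t+\ell$ we have $|\nabla^jX|\leq CR\ell^{-j}$. By (\ref{good})
the error terms in lemma \ref{ident} are $o(\En_*)$. So is
$\int|u|^2|\Delta\dv X|\leq CR\ell^{-2}\En_*$. By dominated convergence,
$rV_N\to q$ and $r^2\partial_rV_N\to-q$ uniformly on $\Omega_R$ as $R\to\infty$.
Also $|\nabla A_N|\leq Cr^{-2}$ there, so the term containing $A_N$ is $o(\En_*)$
by (\ref{basic}). Next, $G_{jk}\partial_jX_k\geq g|\nabla u|^2$ and
\[
2(X(x)-X(y))\cdot z=(g(x)+g(y))|z|^2+(g(x)-g(y))(|x|^2-|y|^2).
\]
Finally, $\iint_{N\times N}|J(x)||J(y)|/|z|\leq\int_NU|J|=o(\En_*)$. Lemma
\ref{ident} thus gives
\begin{align}
K+qP+\varepsilon W&=Z+o(\En_*),\label{e1}\\
2K+qP+\varepsilon(W/2+\mathcal B)&\leq o(\En_*).\label{e2}
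\end{align}

If $E\neq m$ then $\rho\leq C\en$, so $P+W=o(\En_*)$. For $E<m$, (\ref{e1}) then
gives $K+|Z|=o(\En_*)$, and (\ref{iterate}) follows.

Let $E\geq m$, so that $Z\geq0$. Subtracting (\ref{e1}) from (\ref{e2}),
\[
K+Z-\varepsilon W/2+\varepsilon\mathcal B\leq o(\En_*).
\]
If $\varepsilon=1$ then $W=o(\En_*)$, by lemma \ref{self} when $E=m$. For either
sign of $\varepsilon$ we therefore have $K+Z+W\leq2\mathcal B+o(\En_*)$. When
$E=m$ we have $q\neq0$, and (\ref{e1}) gives $|q|P\leq K+W+o(\En_*)$. By
(\ref{control}) it remains to bound $\mathcal B$.

If $g(x)\neq g(y)$, then both $|x|$ and $|y|$ are within $|z|+\ell$ of $t$, and
one of them is at most $2R$. The integrand of $\mathcal B$ is then at most
\[
C\rho(x)\rho(y)\min(1,|z|/\ell)\,(R+|z|)\,|z|^{-2}.
\]
There are three ranges.
\begin{itemize}
\item The pairs with $|z|\geq R/8$ contribute at most $C(M/R)\int_N\rho=o(\En_*)$.
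\item For $s=2^j\ell<R/8$, $j\geq0$, the pairs with $s\leq|z|<2s$ contribute at
most $CRs^{-2}(Ms/R)^2\leq CM\En_*$, by (\ref{good}). There are $O(\log R)$ such
values of $s$.
\item The pairs with $|z|<\ell$ contribute at most $C(R/\ell)D(\rho1_{S_2})$, where
$S_j=\{|r-t|<j\ell\}$. Let $\chi$ be a cutoff equal to $1$ on $S_2$ and supported
in $S_3$. For every $y$, Hardy's inequality gives
\[
\int\frac{|\chi u|^2}{|x-y|}dx\leq2\|\chi u\|_2\|\nabla(\chi u)\|_2
\leq CR^{1/2}\int_{S_3}\en .
\]
Also $\int_{S_2}U|v|^2\leq o(1)\int_{S_2}\en$. Hence
$D(\rho1_{S_2})\leq(CR^{1/2}\int_{S_2}\rho+o(1))\int_{S_3}\en$. By (\ref{good})
the contribution is at most $(CM\log R+o(1))\En_*$.
\end{itemize}
This proves (\ref{iterate}).

Take $R=16^j$ and write $M_j$ for $M$. Since $\sum M_j<\infty$, for each
$\eta>0$ the integers $j$ with $jM_j>\eta$ have summable reciprocals, and so have
density zero. The ratio $\En(2\cdot16^j)/\En(2\cdot16^{j-1})$ is always at most
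$1$. By (\ref{iterate}) it is below any given positive number outside a set of
$j$ of density zero. Thus $\En(R)$ decays faster than every power of $R$. Now use
$\rho\leq Cr\en$ and lemma \ref{reg}.\hfill$\Box$

\section{The Allowed Frequencies and Charges}

Once $\phi$ decays rapidly the problem is essentially linear. The multipole
expansion gives
\[
|\nabla^j(V-q/r)|+|\nabla^jA|\leq C_jr^{-2-j},\qquad j\geq0.
\]
Here $A$ has no $1/r$ term because $\dv A=0$. Put
\[
\W=m^2-E^2+\frac{2Eq}r,\qquad L=-\Delta+\W .
\]
By (\ref{KG}), $L\phi$ is a first order operator applied to $\phi$, whose
coefficients have $j$th derivatives $O(r^{-2-j})$. In particular,
\begin{equation}
|L\phi|\leq Cr^{-2}(|\phi|+|\nabla\phi|).\label{ineq}
\end{equation}
The function $\W$ is positive near infinity exactly when $|E|<m$, or $|E|=m$ and
$Eq>0$. Appendix B proves the following lemma by a Carleman estimate.

\begin{lemma}\label{carl}
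Let $\Phi$ be given by (\ref{Phi}) if $\W>0$ near infinity, and let $\Phi=1$
otherwise. A smooth solution of (\ref{ineq}) which is $O(r^{-j}\Phi)$ for every
$j$ vanishes near infinity.
\end{lemma}

\begin{theorem}\label{allowed}
A system of finite charge has $|E|<m$, or $|E|=m$ and $Eq\geq0$. If $|E|=m$ and
$q=0$, its Dirac field does not decay rapidly.
\end{theorem}
{\em Proof}. If $|E|>m$, or if $|E|=m$ and $Eq<0$, then $\phi$ decays rapidly by
theorem \ref{rapid}. So in any counterexample to either statement, $\phi$ decays
rapidly and $\W\leq0$ near infinity. By lemma \ref{carl}, $\phi$ vanishes on some
$\Omega_R$. This was excluded in \S3.\hfill$\Box$

\medskip

The plan of first proving fast decay and then showing it to be impossible is
familiar from linear spectral theory \cite{FH,BG}.

\section{Exact Asymptotics}

\begin{theorem}\label{exact}
For a system of finite charge with $|E|<m$, or with $|E|=m$ and $q\neq0$, the
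expansion (\ref{asy}) holds with $f$ smooth and not identically zero. In the
second case, moreover, $|J|=O(r^{-1/2}\Phi^2)$.
\end{theorem}
{\em Remarks}
\begin{itemize}
\item At the threshold, $\Phi^2$ is the profile obtained in \cite[Theorem 5]{R}
under the additional hypotheses described in \S1.
\item A similar Coulomb correction to exponential decay is known for ground
states of the Choquard equation \cite{MV}.
\end{itemize}
{\em Proof}. Let $\varpi=-(r\Phi)'/(r\Phi)$. In the two cases
$\varpi=\kappa+Eq/(\kappa r)$ and $\varpi=\sqrt{2Eq/r}-1/(4r)$ respectively. Thus
$\varpi\sim cr^{\delta-1}$ and $\varpi^2-\varpi'=\W+O(r^{-2})$. For any function
$h$ it follows that
\begin{equation}
L(\Phi h)=\Phi\left(-\partial_r^2h+2\varpi\,\partial_rh-r^{-2}\Delta_{S^2}h
+O(r^{-2})h\right).\label{conj}
\end{equation}
Hence, for large $R$, the function $\Phi_R=(2-(R/r)^{1/4})\Phi$ satisfies
\begin{equation}
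L\Phi_R\geq cR^{1/2}r^{-2}\Phi,\qquad\Phi\leq\Phi_R\leq2\Phi,\qquad
|\nabla\Phi_R|\leq C\Phi\qquad\mbox{on }\Omega_R.\label{barrier}
\end{equation}

Let $\Psi=\Psi_k$ be the vector of all derivatives of $\phi$ of order at most $k$
along the rotation fields $x_i\partial_j-x_j\partial_i$. By theorem \ref{rapid},
$\Psi\to0$. The rotation fields commute with $L$ and preserve the coefficient
bounds of \S5, so $\Psi$ also satisfies (\ref{ineq}). Where $\Psi\neq0$ we have
\[
|\Psi|\,\Delta|\Psi|=\re(\Psi^*\Delta\Psi)+d^2,\qquad
d^2=|\nabla\Psi|^2-|\nabla|\Psi||^2\geq0.
\]
Using $|\nabla\Psi|\leq d+|\nabla|\Psi||$ and
$Cr^{-2}d\leq d^2/|\Psi|+C^2r^{-4}|\Psi|$, we find
\[
L|\Psi|\leq Cr^{-2}\left(|\Psi|+|\nabla|\Psi||\right).
\]

Take $R$ large, and then $C_1$ so large that $w=|\Psi|-C_1\Phi_R\leq0$ on $r=R$.
At a positive maximum of $w$ we would have $\nabla|\Psi|=C_1\nabla\Phi_R$, and
(\ref{barrier}) would give $\W w\leq Lw\leq Cr^{-2}w$. This is impossible, since
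$\W\geq c/r$. Thus $\Psi_k=O(\Phi)$ for every $k$. Interior estimates on unit
balls give $\nabla\Psi_k=O(\Phi)$.

Now let $h=\Psi_k/\Phi$. By (\ref{conj}), along each ray
\[
h''-2\varpi h'=F,\qquad
|F|\leq Cr^{-2}\left(|\Psi_{k+2}|+|\nabla\Psi_k|\right)/\Phi .
\]
As $h'$ is bounded, integration from infinity gives
\begin{equation}
h'(r)=-(r\Phi(r))^{-2}\int_r^\infty(s\Phi(s))^2F(s)\,ds=O(r^{-1-\delta}).
\label{ode}
\end{equation}
So $\phi/\Phi$ and all its angular derivatives converge uniformly, with error
$O(r^{-\delta})$. This proves (\ref{asy}) with $f$ smooth.

Suppose that $f\equiv0$. Then $\Psi_k$, and hence $\nabla\Psi_k$, is
$O(r^{-\delta}\Phi)$ for all $k$. Inserting this in (\ref{ode}) gains another
factor $r^{-\delta}$. By induction $\phi=O(r^{-j}\Phi)$ for every $j$, and lemma
\ref{carl} gives a contradiction.

Finally, if $E=m$ the bounds above give $\nabla u=O(r^{-1/2}\Phi)$. By (\ref{uv})
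the same holds for $v$, and $|J|\leq2|u||v|$.\hfill$\Box$

\section{Every Allowed Pair Occurs}

The two existence proofs use axial symmetry, as in \cite{Li,Ab}. Let $O_\theta$
be the rotation through $\theta$ about the $x_3$-axis. Call a spinor
\emph{symmetric} if, for all $\theta$,
\[
\phi(x)=e^{i\theta(1-\Sigma_3)/2}\phi(O_\theta^{-1}x)
\qquad\mbox{and}\qquad\phi(x)=\beta\,\overline{\phi(x_1,-x_2,x_3)}.
\]
Both operations commute with $H_0=\alpha\cdot p+m\beta$. Any real axisymmetric
function times $\mathbf e=(1,0,0,0)^T$ is symmetric.

For symmetric $\phi$, the first condition makes $\rho$ and $J$ axisymmetric. The
second gives $J(x)=(-J_1,J_2,-J_3)(x_1,-x_2,x_3)$. Thus $J$ is \emph{azimuthal},
meaning an axisymmetric scalar times $(-x_2,x_1,0)$. Azimuthal fields are
divergence-free. If $V$ is axisymmetric and $A$ is azimuthal, then
$\mathcal D_\pm$ preserve symmetry.

\begin{theorem}\label{ext}
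Let $|E|<m$, or $|E|=m$ and $Eq>0$. Then there is a system of finite charge with
these values of $E$ and $q$, and with $c\Phi\leq|\phi|\leq C\Phi$. If $|E|=m$,
then for each integer $l\geq2$ there is one with $q=0$ and
$\max_{|x|=r}|\phi|$ comparable to $r^{-l-1}$.
\end{theorem}
{\em Proof}. In the first case put $Y=1$. In the second put $\Phi=r^{-l-1}$ and
$Y=P_l(x_3/r)$, with $P_l$ the Legendre polynomial. Then $L(\Phi Y)$ is
$O(r^{-2}\Phi)$ in the first case and zero in the second. We work on $\Omega_R$
with $R$ large.

Let $b>1$ be a non-integer and $|F|\leq r^{-b-2}$ on $\Omega_R$. Define
$\mathcal G_bF$ as $(4\pi r)^{-1}*(F1_{\Omega_R})$ minus its multipole terms of
order $r^{-j}$, $j<b$. The usual remainder estimate gives
\[
-\Delta\mathcal G_bF=F,\qquad
|\mathcal G_bF|+r|\nabla\mathcal G_bF|\leq C_br^{-b}.
\]
By scaling, $C_b$ is independent of $R$.

In the second case let $L^{-1}=\mathcal G_{l+5/2}$, applied to functions with
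$|F|\leq r^{-7/2}\Phi$. In the first case let $L^{-1}F$, for $|F|\leq r^{-2}\Phi$,
be the decaying solution with zero Dirichlet data, which is controlled by the
barrier (\ref{barrier}). In both cases, using local elliptic estimates for the
gradient,
\[
|L^{-1}F|+|\nabla L^{-1}F|\leq CR^{-1/2}\Phi .
\]
All these inverses are real and commute with orthogonal transformations.

Consider $C^1$ triples $(\xi,V_1,A)$, respectively symmetric, axisymmetric and
azimuthal, in the unit ball of the norm
\[
\sup\Phi^{-1}(|\xi|+|\nabla\xi|)
+\sup r^{7/2}(|V_1|+|\nabla V_1|+|A|+|\nabla A|).
\]
Put $V=q/r+V_1$, $\eta=\Phi Y\mathbf e+\xi$ and $\phi=\mathcal D_+\eta$. Then
$\rho\leq C\Phi^2\leq Cr^{-6}$. By (\ref{KG}),
$\mathcal D_-\mathcal D_+=L+\mathcal R$, where $\mathcal R$ is of first order. Its
coefficients are $O(r^{-2})$ in the first case and $O(r^{-7/2})$ in the second.
The map
\[
(\xi,V_1,A)\mapsto\left(-L^{-1}\big(L(\Phi Y)\mathbf e+\mathcal R\eta\big),\
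4\pi\varepsilon\,\mathcal G_{7/2}\rho,\ 4\pi\varepsilon\,\mathcal G_{7/2}J\right)
\]
preserves the symmetries. It is polynomial, and by the bounds above its size and
its Lipschitz constant on the unit ball are $O(R^{-1/2})$. So it has a fixed point.

At the fixed point $\mathcal D_-\phi=0$ and the Poisson equations hold. Also
$\dv A=0$, because $A$ is azimuthal. The total charge is $q$, $|\phi|\leq C\Phi$,
and
\[
u=\Phi\left((E+m)Y\,(1,0)^T+O(R^{-1/2})\right).
\]
This gives the lower bounds.\hfill$\Box$

\section{Solitary Waves, the Case $E=m$}

We return to $\varepsilon=1$, with $E$ of either sign.

\begin{theorem}\label{wave}
There is a solitary wave of frequency $E$ if and only if $-m<E\leq m$.
\end{theorem}

We shall reach $E=m$ as a limit from inside the gap. For local non-linearities
this strategy appears in \cite{BD,GKR}. The functional is that of \cite{EGS,Ab}.
We repeat the construction for $|E|<m$ because we need a bound that is uniform
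in $E$.

In this section $V=r^{-1}*\rho$, $A=r^{-1}*J$ and $\mathcal V=V-\alpha\cdot A$,
so that $0\leq\mathcal V\leq2V$. Put
\[
\Q(\phi)=\iint\frac{\K}{|z|}.
\]
For $\phi\in H^{1/2}$ this equals $\langle\phi,\mathcal V\phi\rangle$. The key
point is that for symmetric spinors $\Q$ alone controls the fields locally.

\begin{lemma}\label{morrey}
Let $\phi\in L^2_{\rm loc}$ be symmetric, with $\Q=\Q(\phi)<\infty$. Let $x$ be at
distance $d$ from the axis, and let $\mathcal O$ be the union of the rotates of
$B_s(x)$. Then
\begin{equation}
\int_{B_s(x)}\rho\leq\frac{Cs}{\sqrt{s+d}}
\Big(\iint_{\mathcal O\times\mathcal O}\frac\K{|z|}\Big)^{1/2}\leq C\sqrt{s\Q}.
\label{mor}
\end{equation}
Consequently,
\begin{equation}
\int_{|x-y|>s}\frac{\rho(y)}{|x-y|}dy\leq C\sqrt{\Q/s},\qquad
\sup_x\|V\|_{L^4(B_1(x))}\leq C\sqrt\Q.\label{tail}
\end{equation}
\end{lemma}
{\em Proof}. Since $J$ is azimuthal, $\int_{\mathcal O}J=0$. Hence
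$(\int_{\mathcal O}\rho)^2=\iint_{\mathcal O\times\mathcal O}\K$. Now $\K\geq0$,
the diameter of $\mathcal O$ is at most $2(s+d)$, and $\mathcal O$ contains at
least $c(s+d)/s$ disjoint rotates of the ball. This gives (\ref{mor}). A dyadic
sum gives the first part of (\ref{tail}).

For $s\leq1$, let $V_s$ be the part of $V$ coming from $s/2<|x-y|\leq s$. Then
$\|V_s\|_\infty\leq C\sqrt{\Q/s}$ and $\|V_s\|_{L^1(B_1)}\leq Cs^2\sqrt\Q$. So
$\|V_s\|_{L^4(B_1)}\leq Cs^{1/8}\sqrt\Q$, which is summable over dyadic $s$.
\hfill$\Box$

\medskip

The Sobolev inequality on unit cubes also gives
\begin{equation}
\int V|\xi|^2\leq C\sup_x\|V\|_{L^4(B_1(x))}\,\|\xi\|_{H^{1/2}}^2.\label{form}
\end{equation}
We use the following theorem of Kryszewski and Szulkin \cite{KS}.

\medskip

\noindent{\bf Linking Theorem} {\em Let $\mathcal H=\mathcal H_1\oplus\mathcal H_2$
be a separable real Hilbert space, and let
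$I(\phi)=\frac12\|\phi_1\|^2-\frac12\|\phi_2\|^2-\mathcal F(\phi)$. Assume that
$\mathcal F\geq0$ is $C^1$ and weakly sequentially lower semicontinuous, and that
$\mathcal F'$ is weakly sequentially continuous. Let $0\neq w\in\mathcal H_1$,
$r_2>r_1>0$ and
$\mathcal M=\{\phi=tw+\phi_2:t\geq0,\ \phi_2\in\mathcal H_2,\ \|\phi\|\leq r_2\}$.
Suppose that $I\geq b>0$ on the sphere of radius $r_1$ in $\mathcal H_1$, and that
$I\leq0$ on the relative boundary of $\mathcal M$. Then there is a sequence along
which $I'\to0$ and $I\to c_0\in[b,\sup_{\mathcal M}I]$.}

\medskip

\noindent{\em Proof of Theorem \ref{wave}}. A solitary wave has $q=\int\rho>0$, so
$-m<E\leq m$ by theorem \ref{allowed}. We turn to existence.

\smallskip
\emph{Step 1: $|E|<m$, with a uniform bound.} Let $\mathcal H$ be the space of
symmetric spinors in $H^{1/2}(\R^3)$, with the equivalent norm
$\|\phi\|=\||E-H_0|^{1/2}\phi\|_2$. Let $\mathcal H_1$ and $\mathcal H_2$ be the
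negative and positive spectral subspaces of $H_0$ in $\mathcal H$. Put
\[
I(\phi)=\tfrac12\langle\phi,(E-H_0)\phi\rangle-\tfrac14\Q(\phi),\qquad
I'(\phi)=(E-H_0-\mathcal V)\phi .
\]
As $I'(\phi)$ is symmetric, a critical point in $\mathcal H$ solves (\ref{sys}).
We have $0\leq\Q\leq C\|\phi\|^4$ by the Hardy-Littlewood-Sobolev inequality, which
gives the condition on a small sphere. The continuity hypotheses follow from
Fatou's lemma and the compactness of $H^{1/2}\subset L^s_{\rm loc}$ for $s<3$.

Let $w$ be the projection of $e^{-r^2}\mathbf e$ on $\mathcal H_1$, normalised in
$L^2$. It is a Schwartz function independent of $E$. For $\phi=tw+\phi_2$,
(\ref{mor}) gives $t=\langle w,\phi\rangle\leq C\Q(\phi)^{1/4}$. Hence
\[
I(\phi)\leq Ct^2-ct^4-\tfrac12\|\phi_2\|^2\leq C_*,
\]
with $C$, $c$ and $C_*$ \emph{independent of $E$}. The linking theorem yields a
sequence $\phi^j$ at a level $c_0\in(0,C_*]$.

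From $I-\frac12I'(\phi)\phi=\frac14\Q$ we get $\Q(\phi^j)=4c_0+o(1+\|\phi^j\|)$.
Test $I'(\phi^j)$ against $\phi^j_1-\phi^j_2$. The Cauchy-Schwarz inequality for
the form $\mathcal V\geq0$, with (\ref{tail}) and (\ref{form}), gives
$\|\phi^j\|\leq o(1)+C_E\Q(\phi^j)^{3/4}$. So the sequence is bounded, and
$\Q(\phi^j)\to4c_0$.

Suppose that $\sup_x\int_{B_1(x)}\rho^j\to0$. Then each dyadic piece of $V^j$
tends to zero in $L^4(B_1(x))$, uniformly in $x$. By the summable bounds in lemma
\ref{morrey} so does $V^j$. Then (\ref{form}) gives $\Q(\phi^j)\to0$, which is
false.

So, along a subsequence, some unit ball carries charge bounded away from zero. By
(\ref{mor}) it stays at bounded distance from the axis. Translating along the axis
and taking a weak limit, we obtain a symmetric solitary wave $\phi^E$ with
\begin{equation}
\Q(\phi^E)\leq4C_*.\label{uniform}
\end{equation}

\smallskip
\emph{Step 2: the limit $E\uparrow m$.} By (\ref{uniform}) and lemmas \ref{morrey}
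and \ref{reg}, these waves and their potentials are bounded in every $C^k(\R^3)$,
uniformly in $E$. Testing the equation for $\phi=\phi^E$ against $\phi_1-\phi_2$,
\[
\|\phi_1\|^2+\|\phi_2\|^2=\langle\phi_1,\mathcal V\phi_1\rangle
-\langle\phi_2,\mathcal V\phi_2\rangle\leq2\|V\|_\infty\|\phi_1\|_2^2 .
\]
As $\|\phi_1\|^2\geq(E+m)\|\phi_1\|_2^2$, it follows that $2\|V\|_\infty\geq E+m$.
By (\ref{tail}), $\|V\|_\infty\leq Cs^2\|\rho\|_\infty+Cs^{-1/2}$ for every $s$.
Hence $\|\rho\|_\infty\geq c>0$ for $0\leq E<m$.

Translate along the axis as before. A sequence with $E\uparrow m$ then converges,
smoothly on compact sets, to a non-zero symmetric solution of (\ref{sys}) with
$E=m$. By the uniform tail bound (\ref{tail}), its potentials are still
$r^{-1}*\rho$ and $r^{-1}*J$. By Fatou's lemma $\Q(\phi)<\infty$. The first
inequality in (\ref{mor}) now shows that $\int_{B_1(x)}\rho\to0$ as
$|x|\to\infty$. Hence $\rho\to0$, and $V,A\to0$ by (\ref{tail}).

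\smallskip
\emph{Step 3: the charge is finite.} For $E=m$, (\ref{uv}) gives
\[
\dv\im(u^*\sigma v)=-V|u|^2-(2m-V)|v|^2 .
\]
Choose $R$ so that $c/r\leq V\leq m/2$ on $\Omega_R$. Multiply by $\chi^2$, with
$\chi$ compactly supported in $\Omega_R$, and integrate by parts. This gives
\[
\int\chi^2V\rho\leq m^{-1}\int|\nabla\chi|^2\rho .
\]
For any $R'>2R$ we can take $\chi=r^{1/2}$ on $2R<r<R'$, with
$|\nabla\chi|^2\leq C/r$ everywhere and $C$ independent of $R'$. Then
\[
c\int_{2R<r<R'}\rho\leq C\int\rho/r=CV(0)<\infty .
\]
So $\phi\in L^2(\R^3)$, and $\phi$ is a solitary wave with $E=m$.\hfill$\Box$

\section{Discussion}

The threshold wave of theorem \ref{wave} is smooth and has no external sources.
By theorem \ref{exact} it decays like $r^{-3/4}e^{-\sqrt{8mqr}}$, so it is
confined by its own Coulomb barrier.

Radford and Booth \cite{RB} proved that isolated static systems, those with $J=0$,
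are neutral. The paper \cite{R} closes by asking whether this extends to
asymptotically static systems. Theorems \ref{exact} and \ref{ext} give systems
with $|E|=m$, $q\neq0$ and $|J|/\rho=O(r^{-1/2})$ in all directions. Thus
neutrality does not follow from the vanishing of the velocity at infinity.

We have not determined the decay in the neutral case $|E|=m$, $q=0$. There the
rate is not fixed by $E$ and $q$, and it is never faster than all powers. The
non-relativistic scaling suggests the upper bound $|\phi|=O(r^{-2})$, but we prove
no pointwise rate in this case.

\section*{Appendix A: The Energy and Virial Identities}

We prove lemma \ref{ident}. Write $\sigma_l\sigma_j=\delta_{lj}+\sigma_{lj}$. The
matrices $\sigma_{lj}$ are anti-Hermitian, and antisymmetric in $l,j$. Recall that
$v=a\,\sigma\cdot pu+\zeta$, where
\[
|\zeta||\nabla u|\leq CU^{1/2}\en,\qquad|\zeta||u|\leq C\en .
\]

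Multiply the first equation of (\ref{uv}) by $gu^*$ and integrate by parts. The
leading term is $a\int g|\sigma\cdot\nabla u|^2$, and
\[
\int g|\sigma\cdot\nabla u|^2=\int g|\nabla u|^2
-\int\partial_lg\,u^*\sigma_{lj}\partial_ju .
\]
The terms containing $\nabla g$ are bounded using
$|u|(|v|+|\nabla u|)\leq Cr^{1/2}\en$. Those containing $A$ or $\zeta$ are
$O(gU^{1/2}\en)$, and so is $gV|v|^2$. This proves (\ref{energy}).

For (\ref{virial}), let $T_{jk}=\re(\phi^*\alpha_jp_k\phi)$. The Dirac equation
says that $\alpha\cdot\nabla\phi=i\Xi\phi$, where $\Xi=E-V+\alpha\cdot A-m\beta$
is Hermitian. Therefore
\[
\partial_jT_{jk}=\phi^*(\partial_k\Xi)\phi=-\rho\,\partial_kV+J\cdot\partial_kA .
\]
In components, $T_{jk}=2\re(v^*\sigma_jp_ku)+\partial_k\im(u^*\sigma_jv)$.
Substituting for $v$,
\begin{multline*}
T_{jk}=2aG_{jk}-\frac a2\partial_j\partial_k|u|^2
+a\,\partial_l\re(u^*\sigma_{lj}\partial_ku)\\
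+2\re(\zeta^*\sigma_jp_ku)+\partial_k\im(u^*\sigma_j\zeta).
\end{multline*}
Integrate against $\partial_jX_k$. The third term drops out by antisymmetry, and
the last two give the stated error. In
$\int X_k(\rho\,\partial_kV-J\cdot\partial_kA)$, the sources in $N$ contribute
$-\varepsilon\iint_{N\times N}\K\,X(x)\cdot z/|z|^3$. Symmetrising in $x$ and $y$
gives (\ref{virial}).

\section*{Appendix B: Unique Continuation from Infinity}

We prove lemma \ref{carl}. Put $t=\log r$, and let a dot denote $\partial_t$.
Norms and integrals are taken over $\R\times S^2$. With $w=r^{1/2}\phi$,
\[
r^{5/2}L\phi=(-\partial_t^2+\Lambda+\mathcal U)w,\qquad
\Lambda=\tfrac14-\Delta_{S^2},\qquad\mathcal U=(m^2-E^2)r^2+2Eqr .
\]
Let $b=\sqrt{\mathcal U}$ if $\mathcal U>0$ near infinity, and $b=0$ otherwise. For
large $T$ and an integer $\tau\geq T$, put $\varphi=\tau t+\int_T^tb$. Let
$\chi(t)$ rise from $0$ to $1$ on $[T,T+1]$, and put $y=e^\varphi\chi w$.

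The product $\Phi\exp\int_T^tb$ is bounded by a power of $r$. So $y$ decays faster
than every power of $r$. By elliptic estimates, so do its first two derivatives in
$L^2$. This justifies the integrations by parts below.

The conjugated operator is $\mathcal P=\mathcal S+\mathcal A$, where
\[
\mathcal S=-\partial_t^2+\Lambda+\mathcal U-\dot\varphi^2,\qquad
\mathcal A=2\dot\varphi\,\partial_t+\ddot\varphi .
\]
We claim that
\begin{equation}
\int(1+\tau^2r^{-2})|y|^2\leq\epsilon_T\|\mathcal Py\|^2,\label{carleman}
\end{equation}
where $\epsilon_T$ is independent of $\tau$ and tends to zero as $T\to\infty$.

If $\mathcal U\equiv0$, use spherical harmonics and the Fourier transform in $t$.
The symbol of $\mathcal P$ is
$(l+\frac12-\tau+i\xi)(l+\frac12+\tau-i\xi)$, whose modulus is at least $\tau/2$.
This gives (\ref{carleman}).

Otherwise, expanding $\|\mathcal Sy+\mathcal Ay\|^2$ gives
\[
\|\mathcal Py\|^2\geq\|\mathcal Ay\|^2+4\int\ddot\varphi|\dot y|^2
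+\int\left(2\dot\varphi(2\dot\varphi\ddot\varphi-\dot{\mathcal U})
-\varphi^{(4)}\right)|y|^2 .
\]
If $\mathcal U>0$, then $2\dot\varphi\ddot\varphi-\dot{\mathcal U}=2\tau\dot b$,
$\dot b\geq cr^{1/2}$ and $|\varphi^{(4)}|\leq C\dot b$. The right side is then at
least $c\tau^2\int r^{1/2}|y|^2$. If $\mathcal U<0$, then
$-\dot{\mathcal U}\geq cr$ and $\mathcal Ay=2\tau\dot y$. By Hardy's inequality
the right side is at least $\int(\tau^2t^{-2}+c\tau r)|y|^2$. In both cases
(\ref{carleman}) follows.

We have $r^{-2}(\dot\varphi^2+|\mathcal U|)\leq C(1+\tau^2r^{-2})$. Pairing
$\mathcal Py$ with $r^{-2}y$ and using (\ref{carleman}), we obtain
\[
\|y\|_*^2:=\int\Big(|y|^2+r^{-2}\big(\dot\varphi^2|y|^2+|\dot y|^2
+|\nabla_{S^2}y|^2\big)\Big)\leq C\epsilon_T^{1/2}\|\mathcal Py\|^2 .
\]
On the other hand, (\ref{ineq}) gives
$\|\mathcal Py\|\leq C\|y\|_*+C_Te^{\tau(T+1)}$. The last term comes from
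derivatives of $\chi$, and $C$ is independent of $T$ and $\tau$. For a fixed large
$T$ we conclude that $\|y\|\leq C_Te^{\tau(T+1)}$. Letting $\tau\to\infty$ shows
that $w=0$ for $t>T+1$.

\end{document}
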